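\documentclass[10pt,twocolumn,prl,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage[normalem]{ulem}

\newcommand{\ps}{p_{\sigma}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{An elementary proof of band density universality for periodic networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Band and Berkolaiko discovered that the momentum spectrum of a periodic
quantum graph has a density which is the same for all rationally independent
edge lengths, and for a whole class of decorations of the line. We give a
short proof of their theorem, rationally dependent lengths included, with no
scattering matrix, secular determinant or ergodic theorem. The min--max
principle shows that the indicator of the spectrum agrees, away from the band
endpoints, with an absolutely convergent trigonometric series. The series is
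then averaged term by term.
\end{abstract}

\maketitle

A wave can travel through a periodic network of wires only if its momentum
lies in one of the spectral bands \cite{BK}. The individual bands move in a
complicated way when the wires are stretched. Band and Berkolaiko \cite{BB}
found that the fraction of the momentum axis which they cover does not move
at all, as long as the lengths remain rationally independent. For a comb, that
is, a line with equally spaced pendant edges, this fraction is about $0.64$.
It keeps this value when an arbitrary finite graph is attached to the tip of
every tooth.

The derivation in \cite{BB} encodes the spectrum by the secular determinant of
the bond scattering matrix \cite{KS}. Following Barra and Gaspard \cite{BG},
it places the zeros of the determinant on a torus, takes their union over all
quasi-momenta, and applies ergodicity of a linear flow on the subtorus selected
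by the lengths. Two geometric facts are used there without proof. The union
must have negligible boundary within the subtorus, because the average is taken
along one prescribed trajectory, and a non-flat band must produce an interior
point of the union. Regularity questions of this kind are treated for compact
graphs in \cite{BW,CdV,ABB}. Exner and Turek \cite{ET} gave a detailed proof,
again through the determinant, that gaps recur, for all scale-invariant vertex
conditions.

The purpose of this Letter is to obtain the whole theorem from one inequality,
which expresses the fact that longer wires have lower eigenvalues. Neither of
the two geometric facts is needed, and dependent lengths require no additional
construction.

We begin with the precise setting. Let $\Z^{d}$ act freely on a graph, with a
finite quotient having $E$ edges, and give all translates of the edge $e$ the
length $l_{e}>0$. On the edges and at each vertex $v$ we require
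\begin{equation}
-\psi''=k^{2}\psi,\qquad\sum_{e\sim v}\psi_{e}'(v)=0,
\label{eq:problem}
\end{equation}
where $\psi$ is continuous and the derivatives point away from $v$. A
\emph{Bloch wave} with quasi-momentum $\alpha\in[0,2\pi]^{d}$ is a non-zero
solution which is multiplied by $e^{i\alpha\cdot g}$ under translation by
$g\in\Z^{d}$. The momentum spectrum $\sigma=\sigma(l)$ consists of those
$k\geq0$ which admit a Bloch wave. Put
\[
\ps(K)=\frac{|\sigma\cap[0,K]|}{K},\quad
\Lambda=\{m\in\Z^{E}:m\cdot l=0\},
\]
so that $\Lambda$ lists the rational relations among the lengths. The theorem
of \cite{BB} has four parts.

\emph{(i) The limit $\ps=\lim_{K\to\infty}\ps(K)$ exists for every $l$.}

\emph{(ii) For a given periodic graph, $\ps$ depends on $l$ only through
$\Lambda$. In particular, all rationally independent lengths give the same
value.}

\emph{(iii) If there is a gap, then $\ps<1$ and there are infinitely many gaps
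with sizes bounded away from zero. If there is a non-flat band, then $\ps>0$
and there are infinitely many bands with sizes bounded away from zero.}

\emph{(iv) Attach copies of a finite graph to a line at spacing $l_{1}$, each
by a single edge of length $l_{2}$. If $m_{1}=m_{2}=0$ for all $m\in\Lambda$,
then $\ps$ equals}
\begin{equation}
p_{*}:=\frac{2}{\pi^{2}}\int_{0}^{\pi}
\arctan\Big(2\cot\frac{x}{2}\Big)\,dx\approx0.64.
\label{eq:pstar}
\end{equation}

\paragraph*{\uline{Dispersion relation and edge lengths.}}

We take from spectral theory only the following textbook facts \cite{BK}. For
fixed $\alpha$ the momenta of Bloch waves, counted with multiplicity, form a
sequence $k_{1}(\alpha)\leq k_{2}(\alpha)\leq\cdots$, and each $k_{n}$ is
continuous in $\alpha$. The numbers $k_{n}(\alpha)^{2}$ are the min--max values
of the Rayleigh quotient, which, with every edge parametrized by $[0,1]$, reads
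\begin{equation}
\frac{\sum_{e=1}^{E}l_{e}^{-1}\int_{0}^{1}|\psi_{e}'|^{2}}
{\sum_{e=1}^{E}l_{e}\int_{0}^{1}|\psi_{e}|^{2}}.
\label{eq:rayleigh}
\end{equation}
The test functions are continuous, $\alpha$-quasi-periodic and $H^{1}$ on each
edge. Note that they do not depend on $l$.

The $n$-th band $[a_{n}(l),b_{n}(l)]$ is the range of $k_{n}$, and it is flat
if $a_{n}=b_{n}$. The spectrum is the union of the bands. The constant function
shows that $a_{1}=0$.

The quotient \eqref{eq:rayleigh} is non-increasing in each length, and is
divided by $t^{2}$ when $l$ is replaced by $tl$. Consequently, if $s>0$ and
another length vector $\kappa$ satisfies $sl\leq\kappa\leq tl$ in every
component, then
\begin{equation}
\frac{a_{n}(l)}{t}\leq a_{n}(\kappa)\leq\frac{a_{n}(l)}{s},
\quad\text{and likewise for }b_{n}.
\label{eq:stretch}
\end{equation}
In particular, $a_{n}$ and $b_{n}$ are continuous and $\sigma(tl)=\sigma(l)/t$.
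Statements (i)--(iv) are thus unaffected by the unit of length, and
\emph{we choose it so that all $l_{e}\geq1$}.

Removing all constraints at the vertices can only lower the min--max values.
It leaves $E$ Neumann intervals, with momenta $\pi j/l_{e}$, $j\geq0$. Writing
$\cL=\sum_{e}l_{e}$, we get
\begin{equation}
\#\{n:a_{n}(l)\leq K\}\leq E+\cL K/\pi.
\label{eq:count}
\end{equation}

As in \cite{CdV}, we now fix the momentum at $1$ and vary the lengths instead.
For $\kappa\in(0,\infty)^{E}$ let $\chi(\kappa)=1$ if $1\in\sigma(\kappa)$, and
$\chi(\kappa)=0$ otherwise. This is the indicator of the Borel set
$\bigcup_{n}\{a_{n}\leq1\leq b_{n}\}$, and its definition does not involve $l$.
By scaling, for $k>0$,
\begin{equation}
k\in\sigma(l)\iff\chi(kl)=1.
\label{eq:ray}
\end{equation}
At momentum $1$ a solution has the form $A\cos x+B\sin x$ on each edge. If we
change the length of an edge and of its translates by $2\pi$ and keep the
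coefficients, the values and derivatives at the ends stay the same, so Bloch
waves remain Bloch waves. Hence $\chi$ extends to a function on $\R^{E}$ which
is $2\pi$-periodic in each variable. This periodicity is what we retain from
the method of \cite{BG}.

The proof rests on the following stability property. \emph{Let $k>\eps>0$ and
$I=[k-\eps,k+\eps]$. For every $\delta\in[-\eps,\eps]^{E}$,}
\begin{equation}
\chi(kl+\delta)=
\begin{cases}
1 & \text{if $I$ lies in a band of $\sigma(l)$},\\
0 & \text{if $I$ is disjoint from $\sigma(l)$}.
\end{cases}
\label{eq:stable}
\end{equation}
Indeed, $\kappa=kl+\delta$ satisfies $(k-\eps)l\leq\kappa\leq(k+\eps)l$, so
\eqref{eq:stretch} applies. If $I$ lies in the $n$-th band, then
\[
a_{n}(\kappa)\leq\frac{a_{n}(l)}{k-\eps}\leq1\leq
\frac{b_{n}(l)}{k+\eps}\leq b_{n}(\kappa).
\]
If $I$ is disjoint from $\sigma(l)$, then for each $n$ either
$a_{n}(l)>k+\eps$, which gives $a_{n}(\kappa)>1$, or $b_{n}(l)<k-\eps$, which
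gives $b_{n}(\kappa)<1$. This proves \eqref{eq:stable}.

\paragraph*{\uline{The comb.}}

Before using \eqref{eq:stable}, let us find $\chi$ for a line with teeth of
length $\kappa_{2}$ attached at points $v_{j}$ spaced $\kappa_{1}$ apart. We
discard the null set where $\sin\kappa_{1}\cos\kappa_{2}=0$. On a tooth, $\psi$
is a multiple of $\cos x$, where $x$ is the distance from the tip. The values
$\psi(v_{j})$ therefore determine $\psi$ on every edge, and the three
derivatives at $v_{j}$ are
\[
\psi(v_{j})\tan\kappa_{2},\qquad
\frac{\psi(v_{j\pm1})-\psi(v_{j})\cos\kappa_{1}}{\sin\kappa_{1}}.
\]
Setting $\psi(v_{j})=e^{ij\alpha}$, we see that a Bloch wave exists exactly
when
\begin{equation}
\tan\kappa_{2}=\frac{2(\cos\kappa_{1}-\cos\alpha)}{\sin\kappa_{1}}.
\label{eq:comb}
\end{equation}
As $\alpha$ varies, the right side sweeps the interval between
$-2\tan(\kappa_{1}/2)$ and $2\cot(\kappa_{1}/2)$, which contains $0$. The
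proportion of $\kappa_{2}\in[0,2\pi]$ with $\chi=1$ is thus
\[
\frac{1}{\pi}\arctan\Big|2\tan\frac{\kappa_{1}}{2}\Big|
+\frac{1}{\pi}\arctan\Big|2\cot\frac{\kappa_{1}}{2}\Big|.
\]
The second term has mean $p_{*}/2$ in $\kappa_{1}$, and the first is its shift
by $\pi$. So the mean of $\chi$ over $[0,2\pi]^{2}$ is $p_{*}$.

\paragraph*{\uline{Density of the spectrum.}}

We return to a general graph with arbitrary lengths. Let $\chi_{\eps}(\kappa)$
be the mean of $\chi(\kappa+\delta)$ over $\delta\in[-\eps,\eps]^{E}$. This
function is continuous and periodic, with values in $[0,1]$. Its Fourier
coefficients are
\[
\hat{\chi}_{\eps}(m)=\hat{\chi}(m)\prod_{e=1}^{E}
\frac{\sin\eps m_{e}}{\eps m_{e}},\qquad m\in\Z^{E},
\]
where $\hat{\chi}(m)$ is the mean of $\chi(\kappa)e^{-im\cdot\kappa}$ over
$[0,2\pi]^{E}$ and a factor with $m_{e}=0$ is read as $1$. Both $\hat{\chi}$
and the product are square summable, so $\hat{\chi}_{\eps}$ is summable by the
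Cauchy--Schwarz inequality. Hence $\chi_{\eps}$ equals its Fourier series at
every point, and we may average
$\chi_{\eps}(kl)=\sum_{m}\hat{\chi}_{\eps}(m)e^{ik\,m\cdot l}$ term by term:
\begin{equation}
\lim_{K\to\infty}\frac{1}{K}\int_{0}^{K}\chi_{\eps}(kl)\,dk
=\sum_{m\in\Lambda}\hat{\chi}_{\eps}(m).
\label{eq:mean}
\end{equation}

Suppose that $k\geq0$ is farther than $\eps$ from every band endpoint, including
$a_{1}=0$. Then one of the two cases of \eqref{eq:stable} occurs, and
$\chi_{\eps}(kl)=\chi(kl)$. By \eqref{eq:count}, the remaining $k\in[0,K]$ have
measure at most $4\eps\,(E+\cL(K+\eps)/\pi)$. Together with \eqref{eq:ray} and
\eqref{eq:mean}, this gives
\begin{equation}
\limsup_{K\to\infty}\Big|\ps(K)-\sum_{m\in\Lambda}\hat{\chi}_{\eps}(m)\Big|
\leq\frac{4\cL\eps}{\pi}.
\label{eq:error}
\end{equation}
The upper and lower limits of $\ps(K)$ thus differ by at most $8\cL\eps/\pi$
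for every $\eps>0$. So the limit exists, and
\begin{equation}
\ps=\lim_{\eps\to0}\sum_{m\in\Lambda}\hat{\chi}(m)
\prod_{e=1}^{E}\frac{\sin\eps m_{e}}{\eps m_{e}}.
\label{eq:formula}
\end{equation}
\emph{The lengths enter this formula only through $\Lambda$}, which proves (i)
and (ii). For rationally independent lengths it reads $\ps=\hat{\chi}(0)$,
and for the comb this number is $p_{*}$.

Part (iii) follows from \eqref{eq:stable} and Dirichlet's box principle. Call
$\tau\geq0$ a \emph{return} if $\tau l\in[-\eps,\eps]^{E}$ modulo $2\pi$. Cover
$[0,2\pi]^{E}$ by $N=\lceil2\pi/\eps\rceil^{E}$ closed cubes of side $\eps$. For
one of them, the set of $t\in[0,K]$ with $tl$ in that cube modulo $2\pi$ has
measure at least $K/N$. Subtracting the least element of this set, we find that
the returns in $[0,K]$ have measure at least $K/N$, for every $K$.

Now let $u<w$ be the endpoints of a gap (resp.\ band), and take
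$\eps<(w-u)/2$. By periodicity, \eqref{eq:ray} and \eqref{eq:stable}, for every
return $\tau$ the interval $(u+\eps,w-\eps)+\tau$ lies outside (resp.\ inside)
$\sigma$. Hence $\ps\leq1-1/N$ (resp.\ $\ps\geq1/N$). In the first case the
intervals lie in infinitely many different gaps, since the returns are
unbounded while each gap is bounded ($a_{n}\to\infty$). These gaps have size at
least $w-u-2\eps$. In the second case, if all but finitely many bands are
shorter than $h$, then \eqref{eq:count} gives $\ps\leq\cL h/\pi$. So infinitely
many bands have size at least $\pi\ps/(2\cL)$. This proves (iii).

Finally, attach a finite graph $D$ with edge lengths
$\kappa'=(\kappa_{3},\ldots,\kappa_{E})$ to the tip of each tooth of the comb.
We discard those $\kappa'$ for which $1$ is an eigenvalue of problem
\eqref{eq:problem} on $D$ alone. The eigenvalues of $D$ are continuous and
homogeneous in $\kappa'$, for the same reason as in \eqref{eq:stretch}. The
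discarded set is therefore Borel and meets each ray from the origin in a
countable set, so it has measure zero.

Consider solutions at momentum $1$ on one tooth together with its copy of $D$,
imposing no condition at the foot $v_{j}$. Every edge brings two unknowns, and
every edge end except the foot brings one real linear condition. There is thus
a non-zero real solution. If a solution has zero derivative along the tooth at
the tip, it solves \eqref{eq:problem} on $D$ alone, so it vanishes on $D$ and
then on the tooth. The solutions are therefore the multiples of a single one,
which equals $\cos(x+\theta)$ on the tooth. The real number $\theta$ depends
only on $\kappa'$, because $\kappa_{1}$ and $\kappa_{2}$ do not appear in the
conditions.

The derivation of \eqref{eq:comb} now applies with $\kappa_{2}+\theta$ in place
of $\kappa_{2}$. Hence the mean of $\chi$ over $(\kappa_{1},\kappa_{2})$ is
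$p_{*}$ for almost every $\kappa'$. By Fubini's theorem,
$\hat{\chi}(0)=p_{*}$ and $\hat{\chi}(0,0,m')=0$ for all $m'\neq0$. Under the
hypothesis of (iv) no other coefficients occur in \eqref{eq:formula}. So
$\ps=p_{*}$, whatever relations hold among the lengths of $D$, and the proof is
complete.

\paragraph*{\uline{Conclusions.}}

Universality has been reduced to the periodicity of $\chi$ and two consequences
of min--max, \eqref{eq:stretch} and \eqref{eq:count}. Each tool is familiar on
its own. Monotonicity in the lengths is a basic surgery principle
\cite[Cor.~3.12]{BKKM}. Averaging exponentials is the computation behind Weyl's
equidistribution theorem \cite{Weyl}, and smoothing an indicator is standard in
that subject \cite{KN}. Dirichlet approximation was applied to the recurrence
of gaps in \cite{ET}, and the idea that a decoration only shifts $\kappa_{2}$
comes from \cite{BB}. What we add is the stability property \eqref{eq:stable}.
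It lets us count the smoothing error on the momentum axis, where the boundary
of the spectrum is just a sequence of points, and it treats bands and gaps
alike. Since \eqref{eq:formula} involves only Fourier coefficients, it also
lets us discard null sets of lengths even when the ray $kl$ is confined, modulo
$2\pi$, to a subtorus of measure zero.

Two further facts follow with little effort. First, $\ps$ is continuous at
every rationally independent $l$. When $l'\to l$, each fixed $m\neq0$
eventually fails to be a relation for $l'$. The absolutely convergent sum in
\eqref{eq:error}, taken for $l'$, then tends to $\hat{\chi}(0)$, and $\eps$ is
arbitrary.

Second, it was anticipated in \cite{BB} that a bounded real periodic potential
$q$ would have no essential effect. For the density this is exact. By min--max,
$q$ moves each $k_{n}(\alpha)^{2}$ by at most $\|q\|_{\infty}$. Since
$a_{n}\geq\pi(n-E)/\cL$ by \eqref{eq:count}, it moves the endpoints of the
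$n$-th band by $O(1/n)$ for large $n$. Thus $|\sigma\cap[0,K]|$ changes by
$O(\log K)$, and (i), (ii) and (iv) hold with the same value of $\ps$.

\end{document}
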